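\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Rational preperiodic points and multipliers]{A short construction of entire maps with rational preperiodic points and multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buff, Gorbovickis and Huguin showed that any entire map can be approximated by entire maps whose preperiodic points and multipliers lie in prescribed countable dense sets. We give a short proof of their theorem in its full generality. It rests on Hermite interpolation and the principle of isolated zeros, and it involves no counting of preimages or periodic points. The same argument works on the real line, where it produces an escaping quadratic-like map that has rational multipliers and is not conjugate to an affine one.
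\end{abstract}

\maketitle

\section{Introduction}

A number field can contain only a small part of the dynamics of a rational map of degree at least $2$. By Northcott's theorem~\cite{N1950}, such a map defined over a number field has finitely many preperiodic points in that field. For multipliers, Huguin obtained the following:

\begin{theorem}[{\cite[Main Theorem]{H2023}}]
\label{theorem:rational}
Apart from power maps, Chebyshev maps and Latt\`{e}s maps, no rational map of degree at least $2$ has all its multipliers in a single number field.
\end{theorem}

Entire maps are far more flexible. This was already apparent in the result below, due to St\"{a}ckel.

\begin{theorem}[\cite{S1895}]
If $X \subset \mathbb{C}$ is countable and $Y \subseteq \mathbb{C}$ is dense, then some transcendental entire map sends $X$ into $Y$.
\end{theorem}

Barth and Schneider~\cite{BS1972} showed that preimages can be controlled as well as images, and Marques and Moreira~\cite{MM2017} did so for algebraic numbers while keeping the Taylor coefficients rational. Buff, Gorbovickis and Huguin then controlled all the cycles and their multipliers. The purpose of this note is to give a simpler proof of their main theorem, which reads as follows.

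\begin{theorem}[{\cite[Theorem~4 and Remark~6]{BGH2023}}]
\label{theorem:entire}
Let $E \subset \mathbb{C}$ be countable and dense, and let $\Lambda_{p} \subseteq \mathbb{C}$ be dense for each $p \geq 1$. Let $\mathcal{F}$ be a real Fr\'{e}chet space of entire maps such that every complex polynomial belongs to $\mathcal{F}$ and convergence in $\mathcal{F}$ implies local uniform convergence. Then each nonempty open subset of $\mathcal{F}$ contains a map $f$ such that
\begin{itemize}
\item $f^{-1}(E) = E$,
\item every periodic point of $f$ belongs to $E$,
\item for all $p \geq 1$, every cycle of $f$ with period $p$ has its multiplier in $\Lambda_{p}$.
\end{itemize}
\end{theorem}

The first two conditions place all the preperiodic points of $f$ in $E$. One may take $E$ and all the sets $\Lambda_{p}$ equal to $\mathbb{Q}(i)$, or to any other non-real number field, in contrast with Theorem~\ref{theorem:rational}.

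The proof in~\cite{BGH2023}, which is the only earlier one that we know, adjusts images, preimages and cycles in three separate lemmas. At each stage, it corrects \emph{all} the preimages of a finite set and \emph{all} the cycles of bounded period in a large disk. This takes two inner inductions, which terminate thanks to counts with multiplicities. A further count shows that correcting the preimages creates no new cycle in the range considered, and Hurwitz's theorem shows that nothing new appears in the limit. Stability arguments of this kind also occur in the related constructions of Krumm, Marques, Moreira and Trojovsk\'{y}~\cite{KMMT2023}, who prescribe the number of algebraic cycles of each period, and of Nadi~\cite{N2026}, who controls real preimages.

Our observation is that none of this is needed: there is no reason to prevent new solutions from appearing. At each stage, we consider one equation, such as $f^{\circ p}(z) = z$, and one disk. If \emph{some} map that is still allowed has a solution in this disk, then we pass to that map, move \emph{one} solution into $E$ and freeze it. The final map is allowed at every stage, and each of its solutions is alone in some disk, so each of them is a frozen one. Moreover, a single perturbation lemma serves for images, preimages and cycles.

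\begin{remark}
Successive polynomial perturbations go back to Weierstrass and St\"{a}ckel. From~\cite{BGH2023}, we keep the spaces $\mathcal{F}(g, A)$ defined below and the idea of moving a cycle and its multiplier by interpolation. Realizing a property as soon as some extension of the current data permits it is a standard device in forcing (see~\cite[Chapter~VII]{K1980}). See also~\cite{M2020} for generic filters as a substitute for back-and-forth arguments, and~\cite{SW2023} for forcing with entire functions. Our proof uses no result from these works.
\end{remark}

Since no zeros are counted, the proof also applies on the real line, where solutions need not persist under perturbation. This gives direct access to the example that motivated~\cite{BGH2023}. There, a holomorphic double covering $f \colon U \rightarrow V$ between nonempty open sets $U \Subset V \subseteq \mathbb{C}$, with $V$ simply connected, is called an \emph{escaping quadratic-like map}. It is \emph{conjugate to an affine one} if some univalent coordinate on $V$ makes it affine on both components of $U$.

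\begin{theorem}[{see~\cite[Theorem~9]{BGH2023}}]
\label{theorem:quadLike}
Some escaping quadratic-like map has all its periodic points and multipliers in $\mathbb{Q}$ without being conjugate to an affine one.
\end{theorem}

In~\cite{BGH2023}, such an example, with further properties, is derived from a variant of Theorem~\ref{theorem:entire} for real and even maps. We neither need nor reprove this variant.

Section~\ref{section:entire} contains the whole proof of Theorem~\ref{theorem:entire}. Section~\ref{section:quadLike} is devoted to Theorem~\ref{theorem:quadLike}.

\section{Proof of Theorem~\ref{theorem:entire}}
\label{section:entire}

Let $E$, $\left( \Lambda_{p} \right)_{p \geq 1}$ and $\mathcal{F}$ be as in the statement, and choose a complete metric that defines the topology of $\mathcal{F}$. The maps $f \mapsto f^{(j)}(a)$, with $j \geq 0$ and $a \in \mathbb{C}$, are continuous on $\mathcal{F}$. Hence, for $g \in \mathcal{F}$ and $A \subset \mathbb{C}$, the set
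\[ \mathcal{F}(g, A) = \left\lbrace h \in \mathcal{F} : h = g \text{ and } h' = g' \text{ on } A \right\rbrace \]
is closed. We call a finite set $A \subset \mathbb{C}$ \emph{good} for $g$ if
\begin{itemize}
\item $A \cup g(A) \subset E$,
\item $g'$ has no zero in $A$,
\item each cycle of $g$ contained in $A$ has its multiplier in $\Lambda_{p}$, where $p$ is its period.
\end{itemize}
In this case, $A$ is good for every element of $\mathcal{F}(g, A)$.

\subsection{Polynomial interpolation}

We first recall Hermite interpolation, with moving nodes.

\begin{lemma}
\label{lemma:hermite}
Given distinct $z_{1}, \dotsc, z_{N} \in \mathbb{C}$ and any $u, v \in \mathbb{C}^{N}$, there is a unique polynomial $P$ of degree less than $2 N$ such that $P\left( z_{j} \right) = u_{j}$ and $P'\left( z_{j} \right) = v_{j}$ for all $j$. As an element of $\mathcal{F}$, it depends continuously on $\left( z_{1}, \dotsc, z_{N}, u, v \right)$.
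\end{lemma}

\begin{proof}
The conditions form a square linear system in the coefficients of $P$. Its matrix is continuous in the nodes, and it is invertible because a polynomial of degree less than $2 N$ with $N$ double roots is zero. So the coefficients are uniquely determined and vary continuously. Their real and imaginary parts express $P$ as a real linear combination of finitely many fixed elements $z^{k}$ and $i z^{k}$ of $\mathcal{F}$, and hence $P$ varies continuously in $\mathcal{F}$.
\end{proof}

\subsection{Adjustment of finite sets}

We now show that any finite piece of the dynamics can be copied into $E$ without disturbing a given good set.

\begin{lemma}
\label{lemma:adjust}
Suppose that $A$ is good for $g \in \mathcal{F}$, that $B \supseteq A$ is a nonempty finite subset of $\mathbb{C}$, that $\mathcal{U}$ is a neighborhood of $g$ and that $\varepsilon > 0$. Then there exist $h \in \mathcal{U} \cap \mathcal{F}(g, A)$ and $\sigma \colon B \cup g(B) \rightarrow E$ such that
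\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{item:close} $\sigma$ moves each point by less than $\varepsilon$ and fixes those that lie in $E$,
\item\label{item:conj} $h \circ \sigma = \sigma \circ g$ on $B$,
\item\label{item:good} $\sigma(B)$ contains $A$ and is good for $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each injection $\sigma \colon B \cup g(B) \rightarrow \mathbb{C}$ and each map $\mu \colon B \rightarrow \mathbb{C}$, Lemma~\ref{lemma:hermite} provides a unique map $h = g + P$, with $P$ a polynomial of degree less than $2 \lvert B \rvert$, such that
\begin{equation}
\label{equation:copy}
h \circ \sigma = \sigma \circ g \quad \text{and} \quad h' \circ \sigma = \mu \quad \text{on } B \, \text{.}
\end{equation}
This map $h \in \mathcal{F}$ depends continuously on $(\sigma, \mu)$, and it equals $g$ when $(\sigma, \mu) = \left( \id, g' \vert_{B} \right)$. Therefore, $h \in \mathcal{U}$ provided that the two approximations below are close enough.

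As $E$ is dense, we can approximate $\id$ by an injection $\sigma$ with values in $E$ that satisfies~\ref{item:close}. Next, approximate $g' \vert_{B}$ by a map $\mu \colon B \rightarrow \mathbb{C}^{*}$ that equals $g'$ on $A$. In each cycle of $g$ contained in $B$ but not in $A$, pick a point outside $A$, and change $\mu$ slightly at this point so that the product of $\mu$ over the cycle lies in the dense set $\Lambda_{p} \setminus \lbrace 0 \rbrace$, where $p$ is the period. These changes are independent because distinct cycles are disjoint. For the cycles contained in $A$, the product already lies in $\Lambda_{p}$.

Since $\sigma$ is the identity on $A \cup g(A) \subset E$ and $\mu = g'$ on $A$, we have $A \subseteq \sigma(B)$ and $h \in \mathcal{F}(g, A)$. By~\eqref{equation:copy}, the map $h$ sends $\sigma(B) \subset E$ into $E$ and has no critical point in $\sigma(B)$. Finally, as $\sigma$ is injective, each cycle of $h$ contained in $\sigma(B)$ is the image of a cycle of $g$ contained in $B$ with the same period $p$. Its multiplier is the product of $\mu$ over the latter cycle, which lies in $\Lambda_{p}$. Thus, $\sigma(B)$ is good for $h$.
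\end{proof}

\subsection{Proof of the theorem}

It remains to apply Lemma~\ref{lemma:adjust} at most once for each equation and each disk.

\begin{proof}[Proof of Theorem~\ref{theorem:entire}]
Let $\mathcal{U}_{0} \subseteq \mathcal{F}$ be open and nonempty. The condition $f''(0) \neq 0$ is open, and it can be achieved by adding a small multiple of $z^{2}$. So we may shrink $\mathcal{U}_{0}$ and assume that it contains no affine map. Consider the countably many equations
\begin{equation}
\label{equation:list}
f^{\circ p}(z) = e \quad \left( p \in \lbrace 0, 1 \rbrace, \, e \in E \right) \qquad \text{and} \qquad f^{\circ p}(z) = z \quad (p \geq 1)
\end{equation}
in the unknown $z$, where $f^{\circ 0} = \id$. Enumerate by $n \geq 1$ all the pairs formed by one of these equations and an open disk with center in $\mathbb{Q}(i)$ and rational radius. For the $n$th pair, write $p_{n}$ for the exponent, $D_{n}$ for the disk and $Z_{n}(f)$ for the set of solutions in $D_{n}$.

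Starting from any $f_{0} \in \mathcal{U}_{0}$ and $A_{0} = \varnothing$, we construct sets
\[ \mathcal{V}_{n} = \mathcal{U}_{n} \cap \mathcal{F}\left( f_{n}, A_{n} \right) \, \text{,} \]
where $\mathcal{U}_{n}$ is an open neighborhood of $f_{n} \in \mathcal{F}$ and $A_{n}$ is good for $f_{n}$. At stage $n \geq 1$, there are two cases.

\emph{Case 1: $Z_{n}(g)$ is empty for all $g \in \mathcal{V}_{n -1}$.} Set $f_{n} = f_{n -1}$ and $A_{n} = A_{n -1}$.

\emph{Case 2: there exist $g \in \mathcal{V}_{n -1}$ and $w \in Z_{n}(g)$.} Then $A_{n -1}$ is good for $g$. Apply Lemma~\ref{lemma:adjust} to $g$ with
\[ A = A_{n -1} \, \text{,} \quad B = A_{n -1} \cup \left\lbrace w, g(w), \dotsc, g^{\circ p_{n}}(w) \right\rbrace \, \text{,} \quad \mathcal{U} = \mathcal{U}_{n -1} \]
and $\varepsilon$ the distance from $w$ to $\partial D_{n}$. Set $f_{n} = h$, $A_{n} = \sigma(B)$ and $w_{n} = \sigma(w) \in D_{n}$. By~\ref{item:conj}, every $f \in \mathcal{F}\left( f_{n}, A_{n} \right)$ satisfies $f^{\circ j}\left( w_{n} \right) = \sigma\left( g^{\circ j}(w) \right)$ for $0 \leq j \leq p_{n}$. For $j = p_{n}$, this point is $\sigma(e) = e$ or $\sigma(w) = w_{n}$, according to the type of the equation. Hence,
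\begin{equation}
\label{equation:frozen}
w_{n} \in Z_{n}(f) \quad \text{and} \quad w_{n}, \dotsc, f^{\circ p_{n}}\left( w_{n} \right) \in A_{n} \quad \text{for all } f \in \mathcal{F}\left( f_{n}, A_{n} \right) \, \text{.}
\end{equation}

In both cases, $f_{n} \in \mathcal{U}_{n -1}$ and $\mathcal{F}\left( f_{n}, A_{n} \right)$ is a closed subset of $\mathcal{F}\left( f_{n -1}, A_{n -1} \right)$. Let $\mathcal{U}_{n}$ be an open ball about $f_{n}$, of radius at most $1/n$, whose closure lies in $\mathcal{U}_{n -1}$. Then $\overline{\mathcal{V}_{n}} \subseteq \mathcal{V}_{n -1}$. As $\mathcal{F}$ is complete, there is a map $f$ that belongs to all the sets $\mathcal{V}_{n}$, and in particular to $\mathcal{U}_{0}$.

Suppose that $z$ solves one of the equations~\eqref{equation:list} for this map $f$. Since $f$ is entire and not affine, it is neither constant nor injective, so the equation does not hold identically and its solutions are isolated. Thus, there is an index $n$, attached to this equation, such that $Z_{n}(f) = \lbrace z \rbrace$. Now, $f$ itself lies in $\mathcal{V}_{n -1}$, so Case~2 occurred at stage $n$. By~\eqref{equation:frozen}, it follows that $z = w_{n}$ and that the points $z, f(z), \dotsc, f^{\circ p_{n}}(z)$ all lie in $A_{n}$, which is good for $f$.

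For the equations $z = e$, this gives $f(E) \subseteq E$. For the equations $f(z) = e$, it gives $f^{-1}(E) \subseteq E$. For the equations $f^{\circ p}(z) = z$, it shows that each cycle of $f$ with period $p$ is contained in a good set, so it lies in $E$ and has its multiplier in $\Lambda_{p}$.
\end{proof}

\section{Proof of Theorem~\ref{theorem:quadLike}}
\label{section:quadLike}

From now on, $\mathcal{F}$ is the space of entire maps that send $\mathbb{R}$ into $\mathbb{R}$, with the topology of local uniform convergence, and $\mathbb{D}$ is the unit disk.

\subsection{Real cycles}

We first record the real form of the above construction.

\begin{lemma}
\label{lemma:real}
Suppose that $\Lambda_{p} \subseteq \mathbb{R}$ is dense in $\mathbb{R}$ for each $p \geq 1$. Then, for a dense set of $f \in \mathcal{F}$, every real cycle of $f$ lies in $\mathbb{Q}$ and has its multiplier in $\Lambda_{p}$, where $p$ is its period.
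\end{lemma}

\begin{proof}
Follow Section~\ref{section:entire} with $E = \mathbb{Q}$, taking $A$ and $B$ in $\mathbb{R}$, the maps $\sigma$ and $\mu$ with real values, and open intervals with rational endpoints in place of disks. For real data, the linear system in Lemma~\ref{lemma:hermite} is real, so the polynomial $P$ belongs to $\mathcal{F}$. No other change is needed.
\end{proof}

\subsection{Proof of the theorem}

We perturb a quadratic polynomial. As in~\cite{BGH2023}, an affine model is excluded by comparing the periods $1$ and $2$.

\begin{proof}[Proof of Theorem~\ref{theorem:quadLike}]
Set $\Lambda_{1} = \mathbb{Z}[1/2]$ and $\Lambda_{p} = \mathbb{Q} \setminus \Lambda_{1}$ for $p \geq 2$. Let $q(z) = 5 z^{2} -2$, and choose $f$ as in Lemma~\ref{lemma:real} with $\lvert f -q \rvert < 1$ on $\overline{\mathbb{D}}$. The polynomial $q$ has one simple zero in each half-disk $H_{\pm} = \left\lbrace z \in \mathbb{D} : \pm \Re(z) > 0 \right\rbrace$, and $\lvert q \rvert \geq 2$ on $\partial H_{\pm}$. Hence, $\lvert f \rvert > 1$ on $\partial H_{\pm}$ and, by Rouch\'{e}'s theorem, $f$ takes each value of $\mathbb{D}$ exactly once in $H_{\pm}$. So $f \colon f^{-1}(\mathbb{D}) \cap \mathbb{D} \rightarrow \mathbb{D}$ is an escaping quadratic-like map, with inverse branches $g_{\pm} \colon \mathbb{D} \rightarrow H_{\pm}$. These commute with complex conjugation, by uniqueness of the preimage in $H_{\pm}$.

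A periodic point $z$ of this restriction is fixed by a composition of the maps $g_{\pm}$, which then also fixes $\overline{z}$. This composition is not the identity, so $z = \overline{z}$ by the Schwarz lemma. Therefore, $z$ and its multiplier are rational.

Finally, the maps $g_{-}$, $g_{+}$ and $g_{-} \circ g_{+}$ have relatively compact images in $\mathbb{D}$, so each has a fixed point. This yields a fixed point of $f$ in each half-disk and a cycle with period $2$ that visits both. If the restriction were conjugate to an affine one, with slopes $a_{-}$ and $a_{+}$, then the three multipliers would be $a_{-} \in \Lambda_{1}$, $a_{+} \in \Lambda_{1}$ and $a_{-} a_{+} \in \Lambda_{2}$. This is impossible because $\Lambda_{1}$ is a ring disjoint from $\Lambda_{2}$.
\end{proof}

\end{document}
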